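\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Peaks and Periods of the Max-Lyness Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every solution of Golomb's recurrence $x_{n+k}=\max\{0,x_{n+1},\dots,x_{n+k-1}\}-x_n$ is periodic when $k=2$ or $k=3$. Linero Bas and Nieves Rold\'an determined the set of periods for $k=4$ and left the higher orders open. We determine it for every $k\geq4$, with the constant $0$ replaced by any real number $a$. A return map of the recurrence turns out to be a twisted form of Pitman's transformation. Repeatedly trimming the peaks of a state produces marks on a list of circles, and in these coordinates the return map is a translation on a torsor for a torus. This yields a formula for the period of every periodic solution and an arithmetic characterization of the integers that occur. We deduce that the number of positive integers that are not periods is $12k+O(k^\eps)$ if $a\leq0$ and $3k+O(k^\eps)$ if $a>0$.
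\end{abstract}

\keywords{Max-type difference equation, Lyness recurrence, set of periods, box-ball system, torsor}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{A first example}

Write down six numbers. To get the next one, take the largest of the last five (or $0$, if that is larger) and subtract the number that comes just before those five. This is the case $k=6$, $a=0$ of the \dfn{max-Lyness recurrence}
\begin{equation}\label{eq:main}
x_{n+k}=\max\{a,x_{n+1},\dots,x_{n+k-1}\}-x_n.
\end{equation}
The left side of Figure~\ref{fig:example} shows what happens if we begin with $7,5,6,2,1,4$ and record the terms in rows of six.

\begin{figure}[!ht]
\centering
\begin{tabular}{rrrrrr}
$\mathbf7$&$5$&$6$&$2$&$1$&$4$\\
$-1$&$1$&$-2$&$2$&$3$&$-1$\\
$4$&$3$&$6$&$4$&$3$&$\mathbf7$\\
$3$&$4$&$1$&$3$&$4$&$-3$\\
$1$&$0$&$3$&$1$&$-1$&$6$\\
$5$&$6$&$3$&$5$&$\mathbf7$&$1$
\end{tabular}
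\hspace{15mm}
\begin{tabular}{r|c|rrr}
$n$&$x_n,\dots,x_{n+5}$&$B_0$&$B_1$&$B_2$\\\hline
$0$&$7,5,6,2,1,4$&$7$&$1$&$3$\\
$17$&$7,3,4,1,3,4$&$10$&$3$&$3$\\
$34$&$7,1,2,1,4,2$&$13$&$5$&$3$\\
$50$&$7,6,1,4,3,4$&$1$&$7$&$3$\\
$67$&$7,3,1,4,1,2$&$4$&$9$&$3$\\
$82$&$7,5,6,1,2,4$&$9$&$1$&$3$
\end{tabular}
\caption{Left: the first $36$ terms of a solution of period $1228$. Right: the blocks that begin with a $7$, and the three coordinates that we will attach to them.}\label{fig:example}
\end{figure}

The terms stay small, yet it takes $1228$ steps for the sequence to repeat. Some regularity shows up much sooner. The largest value, $7$, keeps coming back after $17$, $16$, or $15$ steps. If we draw the graph of a block that begins with a $7$ and extend it down to $0$, we always see two valleys, and the total distance traveled up and down is always $15$. Each of these blocks can be encoded by three points on circles of lengths $15$, $10$, and $4$, listed on the right of Figure~\ref{fig:example}. The third point stands still and the second advances by $2$. The first advances by $3$, except that it gets an extra push of $2$ whenever the second completes a lap. All three are home after $75$ returns, by which time the first two have made $17$ and $15$ laps, and
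\[
1228=17\cdot75-17-2\cdot15.
\]

We will show that this picture is the general one, and we will use it to decide exactly which integers are periods. (Throughout, \dfn{period} means least period.) When $a=0$, every period other than $3k-1$ and certain divisors of $2k$ lies strictly between $8kT/3$ and $(3k-1)T$ for some positive integer $T$. For large $k$, nearly all integers in these intervals occur. The exceptions depend on the arithmetic of $k$: for instance, when $k\geq7$, the number $6k-4$ is a period if and only if $k$ is odd.

Here is the plan. Section~\ref{subsec:why} gives the history of the problem. In Section~\ref{sec:return}, we compute the map that takes us from one maximum of a solution to the next. In Section~\ref{sec:torus}, we construct the circles and obtain a formula for the period of a solution (Corollary~\ref{cor:period}). Section~\ref{sec:periods} contains our main result, the description of the set of periods for all $k\geq4$ and $a\in\rr$ (Theorem~\ref{thm:main}). In Section~\ref{sec:count}, we show that this set contains every integer from $264k$ on when $k\geq6$ (Corollary~\ref{cor:large}), and we count the integers it misses (Theorem~\ref{thm:count}). Section~\ref{sec:conclusions} collects some remarks and questions.

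\subsection{Why this recurrence?}\label{subsec:why}

Eq.~\eqref{eq:main} is the tropical version of the Lyness recurrence $y_ny_{n+k}=A+y_{n+1}+\dots+y_{n+k-1}$, and it is a basic example in the theory of max-type difference equations; see \cite{BT,GL}. When $a=0$, it inherits the Lyness $5$-cycle for $k=2$ and the Todd $8$-cycle for $k=3$. Golomb \cite{Golomb} observed that the pattern $3k-1$ continues in every order, provided that the initial values are monotone. For other initial values it does not. Cs\"ornyei and Laczkovich \cite{CL} showed that when $k=4$, all solutions are bounded but some are not periodic.

This raises the question of which periods occur. Linero Bas and Nieves Rold\'an \cite{LN} answered it for $k=4$ and $a=0$ by following solutions through five regions of $\rr^4$. The set of periods is
\begin{equation}\label{eq:four}
\{1,8,11\}\cup\{10u+11v\mid u\geq1,\ v\geq2u+1,\ \gcd(u,v)=1\}.
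\end{equation}
With Ma\~nosa, they went on to describe the nonperiodic solutions of the same equation \cite{LMN}. The case $k=2$ is understood for all $a$ \cite{JKLS,GCK}. The higher orders were left open in \cite{LN}, and we know of no $k\geq5$ for which the set of periods had been found.

Our tools come from the periodic box-ball system. The trimming procedure in Section~\ref{sec:torus} is a real-valued form of the \emph{10-elimination} used by Yoshihara, Yura, and Tokihiro \cite{YYT} and by Mada, Idzumi, and Tokihiro \cite{MIT}. The resulting coordinates are close relatives of the action-angle variables of Kuniba, Takagi, and Takenouchi \cite{KTT}. Describing such dynamics by Pitman's reflection of a path in its running maximum is an idea of Croydon, Kato, Sasada, and Tsujimoto \cite{CKST,CST}. What we add is the identification of a return map of Eq.~\eqref{eq:main} with a system of this kind, an exact account of its return times, and the arithmetic that follows. Our boundary condition differs from the usual one, and we need the degenerate cases, so we prove all of the dynamical statements directly.

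\section{Dynamics from one maximum to the next}\label{sec:return}
\subsection{Energy and anchors}

Fix $k\geq2$ and $a\in\rr$. Since Eq.~\eqref{eq:main} can be solved for $x_n$, we index solutions by $\zz$. Write $M_n=\max\{a,x_{n+1},\dots,x_{n+k-1}\}$, so that $x_n+x_{n+k}=M_n$, and let $x^-=\max\{-x,0\}$. Then $\max\{M_n,x_n\}=M_n+x_{n+k}^-$ and $\max\{M_n,x_{n+k}\}=M_n+x_n^-$. It follows that the quantity
\begin{equation}\label{eq:energy}
E=\max\{a,x_n,\dots,x_{n+k-1}\}+\sum_{i=0}^{k-1}x_{n+i}^-=M_n+\sum_{i=0}^{k}x_{n+i}^-
\end{equation}
does not depend on $n$. This is the tropical form of the classical Lyness invariant, and we call it the \dfn{energy}. Neither $a$ nor any term exceeds $E$. Hence,
\begin{equation}\label{eq:reflect}
x_n=E\quad\Longrightarrow\quad x_{n+j}=E-x_{n+j-k}\quad\text{for }1\leq j\leq k-1.
\end{equation}
We call $n$ an \dfn{anchor} if $x_n=E$ and the next $k-1$ terms are positive. By Eq.~\eqref{eq:reflect}, it is equivalent to require that $x_n=E$ and the previous $k-1$ terms are less than $E$.

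\begin{lemma}\label{lem:anchor}
A solution with no negative term satisfies $x_{n+k}=E-x_n$ for all $n$. A solution with a negative term has an anchor, and its energy exceeds $\max\{a,0\}$.
\end{lemma}

\begin{proof}
In the first case, Eq.~\eqref{eq:energy} gives $M_n=E$ for all $n$.

For the second, call $n$ a \emph{record} if $x_n>M_{n-k}$, or equivalently, if $x_{n-k}<0$. If $n$ is a record and $1\leq j\leq k-1$, then $x_{n+j}\geq x_n-x_{n+j-k}>0$. Thus none of $n+k+1,\dots,n+2k-1$ is a record. Let $n'$ be the last record in $[n,n+k]$. None of the next $k-1$ indices is a record, so the $k-1$ terms before $x_{n'}$ are nonnegative. Therefore $x_{n'}>\max\{a,0\}$, and computing the energy from the $k$ terms that end with $x_{n'}$ gives $E=x_{n'}$. Since $n'$ is a record, the next $k-1$ terms are positive.
\end{proof}

The first kind of solution is quickly dealt with.

\begin{lemma}\label{lem:flat}
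For $k\geq4$, the periods of the solutions with no negative term are $1$ and the numbers $2d$ such that $k/d$ is an odd integer.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:anchor}, the period divides $2k$, and it divides $k$ only if the solution is constant. This leaves only the stated values.

The constant $\max\{a,0\}/2$ is a solution. Now fix $E>\max\{a,0\}$. A sequence in $[0,E]$ with $x_{n+k}=E-x_n$ is a solution as soon as every $k-1$ consecutive terms include an $E$. For $d<k$, we have $d\leq k/3$, and we may alternate $d$ copies of $E$ with $d$ copies of $0$. For $d=k$, start from $E,0,E,E/2,\dots,E/2$. The distances between successive copies of $E$ are then $2,k-1,k-1$, repeated, so the period is $2k$.
\end{proof}

\subsection{The return map}

A \dfn{state} of \dfn{order} $k\geq1$ and \dfn{height} $E$ is a sequence $p=(p_0,\dots,p_k)$ with $p_0=E$, $p_k=0$, and $0<p_i\leq E$ for $i<k$. Its \dfn{rise} is
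\[
Y(p)=\max_{i\leq j}\,(p_j-p_i)\in[0,E).
\]
To an anchor $n$ we attach the state $(x_n,\dots,x_{n+k-1},0)$. Conversely, each state of order $k$ and height $E>\max\{a,0\}$ generates a solution of energy $E$ with an anchor at $0$. This solution is periodic exactly when the same state appears at a later anchor, and the first such anchor is the period.

\begin{definition}\label{def:Phi}
Let $p$ be a state, and let $Y(p)\leq c<E$. Put $R_i=\max_{j\geq i}p_j$, and let $h$ be the last index with $p_h>c$. For $0\leq i<h$, let $q_i=R_i+R_{i+1}-p_i-c$. We define
\[
\Phi_c(p)=(E,\ p_{h+1}+E-c,\ \dots,\ p_{k-1}+E-c,\ q_0,\ \dots,\ q_{h-1},\ 0).
\]
The entries $p_{h+1},\dots,p_{k-1}$ form the \dfn{tail} of $p$, and we write $\nu_c(p)=k-1-h$ for their number.
\end{definition}

This is again a state of order $k$ and height $E$, because tail entries lie in $(0,c]$ and $0<R_{i+1}-c\leq q_i\leq R_i$ for $i<h$. One family of states needs separate treatment: we call $p$ \dfn{steep} if $a<0$ and $p_1>p_2>\dots>p_{k-1}$.

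\begin{proposition}\label{prop:return}
Suppose that $0$ is an anchor whose state $p$ has height $E>\max\{a,0\}$ and is not steep. Let $c=\max\{a,Y(p)\}$. Then the next anchor is $3k-1-\nu_c(p)$, and its state is $\Phi_c(p)$.
\end{proposition}

\begin{proof}
Let $Z_i=\max\{R_i,c\}$, which is $R_i$ for $i\leq h$ and $c$ for $i>h$. We claim that the next two rows of $k$ terms are
\begin{equation}\label{eq:rows}
x_{k+i}=y_i:=Z_{i+1}-p_i,\qquad x_{2k+i}=z_i:=E+c+p_i-Z_i-Z_{i+1}\qquad(0\leq i<k).
\end{equation}
Note that $a\leq c$ and that $y_i\leq c$ for all $i$. Moreover,
\begin{equation}\label{eq:witness}
\text{either $a=c$, or $y_j=c$ for some $j$ with $1\leq j<h$.}
\end{equation}
Indeed, if $a\neq c$, then $c=Y(p)$, and there are indices $1\leq j<l<k$ with $p_l-p_j=c$. (When $c=0$, this is where we use that $p$ is not steep.) Then $p_l>c$, so $l\leq h$ and $y_j=c$.

For the first row, we must check that $\max\{a,p_{i+1},\dots,p_{k-1},y_0,\dots,y_{i-1}\}=Z_{i+1}$. If $i<h$, the maximum is $R_{i+1}>c$. If $i\geq h$, it is $c$ by~\eqref{eq:witness}.

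For the second row, we must check that
\[
\max\{a,y_{i+1},\dots,y_{k-1},z_0,\dots,z_{i-1}\}=E+c-Z_i.
\]
The right side is at least $c$, and $z_j\leq E+c-Z_{j+1}\leq E+c-Z_i$ for $j<i$. So no term on the left is too large. If $i=0$, equality follows from~\eqref{eq:witness}. If $i\geq1$, take the largest $j<i$ with $p_j=Z_j$; it exists because $p_0=Z_0$. Then $Z_{j+1}=\dots=Z_i$, so $z_j=E+c-Z_i$. This proves Eq.~\eqref{eq:rows}.

We have $z_i=E-q_i<E$ for $i<h$, $z_h=E$, and $z_i=p_i+E-c$ for $i>h$. Also $y_i<E$ for all $i$, and the indices $1,\dots,k-1$ are too close to $0$ to be anchors. Hence the next anchor is $2k+h$, and Eq.~\eqref{eq:reflect} gives $x_{3k+i}=q_i$ for $i<h$.
\end{proof}

In our running example, $p=(7,5,6,2,1,4,0)$ has rise $3$ and an empty tail. The next anchor is $17$, and its state is $\Phi_3(p)=(7,3,4,1,3,4,0)$.

\subsection{Steep states}

A steep state is determined by the $k-1$ distinct points $s_i=E-p_i$ ($1\leq i<k$), which we place on the circle $\rr/E\zz$.

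\begin{proposition}\label{prop:steep}
Suppose that $0$ is an anchor with a steep state. Let $\beta$ be the minimum of $-a$ and the lengths of the $k-1$ arcs between consecutive points $s_i$. Then the state at the next anchor is steep, with points $s_i-\beta$ modulo $E$. This anchor is $3k-1$ if $s_1\geq\beta$, and it is $3k$ otherwise.
\end{proposition}

\begin{proof}
Let $g_i=p_{i-1}-p_i$, so that $\beta=\min\{-a,g_2,\dots,g_{k-1},g_k+g_1\}$. Put
\[
b=\min\{-a,g_1,\dots,g_{k-1}\}=\min\{g_1,\beta\}.
\]
The recurrence gives $x_{k+i}=-g_{i+1}$ for $0\leq i\leq k-2$, and $x_{2k-1}=-b-g_k$. Whether $b=g_1$ or $b<g_1$, we get $M_k=-\beta$, so $x_{2k}=s_1-\beta$. From here through the computation of $x_{3k}$, the maximum in Eq.~\eqref{eq:main} is the most recent term. Thus
\[
x_{2k+i}=s_{i+1}-\beta\quad(0\leq i\leq k-2),\qquad x_{3k-1}=E-\beta+b.
\]
If $s_1\geq\beta$, then $x_{3k-1}=E$. Otherwise, $x_{3k-1}=E+s_1-\beta<E$ and $x_{3k}=E$. In both cases, Eq.~\eqref{eq:reflect} gives the stated points.
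\end{proof}

\section{Marks, circles, and a torus action}\label{sec:torus}

We now study $\Phi_c$ on states of all orders at once. We will simplify a state using two operations that are compatible with $\Phi_c$: forgetting the entries that are not turning points, and lowering the peaks.

\subsection{Skeletons and marks}

Given a state $p$, let $s_i=\sum_{j<i}|p_{j+1}-p_j|$, and call $L=s_k$ its \dfn{length}. The \dfn{path} of $p$ is the function $S\colon[0,L]\to[0,E]$ that interpolates linearly between the values $S(s_i)=p_i$. It has slopes $\pm1$, and its \dfn{turning points} are the points of $(0,L)$ where the slope changes.

\begin{definition}
The \dfn{skeleton} of $p$ is the state formed by the values of $S$ at $0$, at the turning points, and at $L$. The \dfn{marks} of $p$ are what remains of the multiset $\{s_1,\dots,s_{k-1}\}$ after one copy of each turning point is removed.
\end{definition}

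We say $p$ is \dfn{alternating} if $(-1)^i(p_i-p_{i+1})>0$ for all $i<k$, and \dfn{weakly alternating} if these inequalities hold weakly. Passing to the skeleton and the marks is a bijection from states to pairs consisting of an alternating state and a finite multiset in $[0,L)$, where $L$ is the length of that alternating state.

\begin{lemma}\label{lem:even}
A state is weakly alternating if and only if every mark has even multiplicity.
\end{lemma}

\begin{proof}
Suppose $s_i<s_{i+1}$. Then $i$ is the number of turning points in $[0,s_i]$ plus the number of marks there, and $p_i>p_{i+1}$ exactly when the first of these numbers is even. So $p$ is weakly alternating if and only if the second number is even for every such $i$. Each mark is located at one of these points $s_i$.
\end{proof}

We write a weakly alternating state as $(u_0,v_1,u_1,\dots,v_g,u_g,0)$ and call $u_0=E,u_1,\dots,u_g$ its \dfn{peaks}. To \dfn{lower} it by $\Delta$ is to subtract $\Delta$ from every peak.

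\begin{lemma}\label{lem:alternating}
Let $p$ be alternating, and let $Y(p)\leq c<E$.
\begin{enumerate}
\item The state $\Phi_c(p)$ is alternating and has the same length as $p$.
\item Suppose that $g\geq1$ and that $0<\Delta\leq|p_{i+1}-p_i|$ for all $i$. Lowering $p$ by $\Delta$ gives a weakly alternating state $p^\flat$ of rise $Y(p)-\Delta$, with $\nu_{c-\Delta}(p^\flat)=\nu_c(p)$. Lowering $\Phi_c(p)$ by $\Delta$ gives $\Phi_{c-\Delta}(p^\flat)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any weakly alternating state, the last entry exceeding $c$ is a peak $u_e$. Put $\bar u_j=\max_{l\geq j}u_l$. Definition~\ref{def:Phi} becomes
\begin{gather*}
\Phi_c(p)=(E,\ v_{e+1}+E-c,\ u_{e+1}+E-c,\ \dots,\ u_g+E-c,\ v_1',\ u_1',\ \dots,\ v_e',\ u_e',\ 0),\\
v_j'=\bar u_{j-1}+\bar u_j-u_{j-1}-c,\qquad u_j'=2\bar u_j-v_j-c.
\end{gather*}
When $p$ is alternating, we have
\begin{align*}
u_j'-v_j'&=\bar u_j-\bar u_{j-1}+u_{j-1}-v_j=\min\{\bar u_j,u_{j-1}\}-v_j>0,\\
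u_j'-v_{j+1}'&=\bar u_j-\bar u_{j+1}+u_j-v_j>0.
\end{align*}
Also, $v_{e+1}<u_{e+1}\leq c$ if $e<g$, and $v_1'\leq E-c<E$ if $e\geq1$. So $\Phi_c(p)$ is alternating. Since $\bar u_0=u_0$ and $\bar u_e=u_e$, the first displayed line sums to $\sum_{j\leq e}(u_j'-v_j')=\sum_{j\leq e}(u_j-v_j)$. The length of a state is its height plus twice its total ascent, and (1) follows.

For (2), the inequalities $0<v_j\leq u_j-\Delta\leq E-\Delta$ show that $p^\flat$ is a state. The rise of a weakly alternating state with $g\geq1$ is $\max_{j\leq l}(u_l-v_j)$, so it drops by $\Delta$. Finally, decreasing $c$ and all of the $u_j$ by $\Delta$ fixes $e$, $E-c$, and each $v_j'$, and it decreases each $u_j'$ by $\Delta$.
\end{proof}

Let $\tau=\sup\{s\mid S(s)>c\}$, and call $\delta_c(p)=L-\tau$ the \dfn{shift} of $p$. It depends only on the skeleton, and $0\leq\delta_c(p)<L$. For a weakly alternating state, in the notation above,
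\begin{equation}\label{eq:shift}
\delta_c(p)=c+2\sum_{j>e}(u_j-v_j).
\end{equation}
The next lemma says that the marks ride along without affecting the skeleton.

\begin{lemma}[Rotation lemma]\label{lem:rotation}
Let $p$ have skeleton $\sigma$ and marks $B$, and let $\delta=\delta_c(p)$. Then $\Phi_c(p)$ has skeleton $\Phi_c(\sigma)$ and marks $B+\delta$ modulo $L$. Moreover,
\[
\nu_c(p)=\nu_c(\sigma)+\sum_{b\in B}\left\lfloor\frac{b+\delta}{L}\right\rfloor.
\]
\end{lemma}

\begin{proof}
We have $s_h<\tau\leq s_{h+1}$, so the tail consists of the entries located in $[\tau,L)$. This gives the last formula.

Let $R(s)=\max_{t\geq s}S(t)$, and define
\[
S'(s-\tau)=S(s)+E-c\quad(\tau\leq s\leq L),\qquad S'(s+\delta)=2R(s)-S(s)-c\quad(0\leq s\leq\tau).
\]
The second formula is Pitman's transformation. Since $S(\tau)=R(\tau)=c$, the function $S'$ is continuous on $[0,L]$, goes from $E$ to $0$, and has slopes $\pm1$. It depends only on $\sigma$.

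For $i<h$, let $t_i=s_i+R_i-R_{i+1}\in[s_i,s_{i+1}]$. The function $R$ is strictly decreasing and equal to $S$ on $[s_i,t_i)$, and it is constant on $[t_i,s_{i+1}]$. Either $R_i=R_{i+1}$ or $R_i=p_i$, and in both cases $S'(t_i+\delta)=q_i$. Therefore, the entries of $\Phi_c(p)$ other than the first and last are the values of $S'$, in order, on the multiset
\[
X(p)=\{s_i-\tau\mid h<i<k\}\cup\{t_i+\delta\mid0\leq i<h\}.
\]

First take $p=\sigma$. By Lemma~\ref{lem:alternating}, the state $\Phi_c(\sigma)$ is alternating and has length $L$. This forces $S'$ to be monotone between consecutive sample points. So $S'$ is the path of $\Phi_c(\sigma)$, and $X(\sigma)$ is its set of turning points.

Now insert the marks one at a time. If $b\geq\tau$, then inserting $b$ adds the point $b-\tau$ to $X$. If $s_h\leq b<\tau$, it adds $b+\delta$, because $R$ is strictly decreasing on $[s_h,\tau]$. If $s_i\leq b\leq s_{i+1}$ with $i<h$, then $t_i$ is replaced by $\min\{b,t_i\}$ and $\max\{b,t_i\}$, which again adds $b+\delta$. Hence $X(p)$ consists of the turning points of $S'$ together with $B+\delta$ modulo $L$.
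\end{proof}

\subsection{Trimming}

Let $p$ have skeleton $\sigma_0$ and marks $B_0$, and put $\alpha_0=0$. As long as $\sigma_i$ has order greater than $1$, let $\Delta_i$ be the smallest distance between consecutive entries of $\sigma_i$, and \dfn{trim} $\sigma_i$ by lowering it by $\Delta_i$. The result is weakly alternating but not alternating. By Lemma~\ref{lem:even}, its marks are two copies of a nonempty multiset $B_{i+1}$. Let $\sigma_{i+1}$ be its skeleton, and put $\alpha_{i+1}=\alpha_i+\Delta_i$. The order drops at each stage, so the process ends with some $\sigma_r=(E-\alpha_r,0)$.

Write $m_i=|B_i|$, and call $E$ together with the numbers $\alpha_i$ and $m_i$ the \dfn{spectrum} of $p$. It satisfies
\begin{equation}\label{eq:spectrum}
0=\alpha_0<\dots<\alpha_r<E,\qquad m_0\geq0,\quad m_1,\dots,m_r\geq1,\qquad m_0+2\sum_{j\geq1}m_j=k-1.
\end{equation}
By Lemma~\ref{lem:alternating}, we have $Y(p)=\alpha_r$. The order of $\sigma_i$ is $K_i=1+2\sum_{j>i}m_j$, and its length is given by
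\begin{equation}\label{eq:lengths}
L_r=E-\alpha_r,\qquad L_i=L_{i+1}+K_i\Delta_i.
\end{equation}

\begin{lemma}\label{lem:coordinates}
For any data satisfying Eq.~\eqref{eq:spectrum}, the map $p\mapsto(B_0,\dots,B_r)$ is a bijection from the states with this spectrum to the lists of multisets $B_i\subset[0,L_i)$ with $|B_i|=m_i$.
\end{lemma}

\begin{proof}
Given $\sigma_{i+1}$ and $B_{i+1}$, insert two copies of each mark. By Lemma~\ref{lem:even}, we get a weakly alternating state, and two of its consecutive entries are equal. Raising its peaks by $\Delta_i$ gives the unique $\sigma_i$ whose trimming yields $\Delta_i$, $\sigma_{i+1}$, and $B_{i+1}$. At the end, insert $B_0$ into $\sigma_0$.
\end{proof}

Returning to our running example, the state $(7,5,6,2,1,4,0)$ has $\sigma_0=(7,5,6,1,4,0)$ and $B_0=\{7\}$. Trimming gives $(6,5,5,1,3,0)$, so $\sigma_1=(6,1,3,0)$ and $B_1=\{1\}$. Trimming again gives $(4,1,1,0)$, so $\sigma_2=(4,0)$ and $B_2=\{3\}$. Here $(\alpha_0,\alpha_1,\alpha_2)=(0,1,3)$ and $(L_0,L_1,L_2)=(15,10,4)$.

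\subsection{Translations and periods}

Fix a spectrum, and regard $B_i$ as a multiset on a circle of length $L_i$. Given $\theta=(\theta_0,\dots,\theta_r)\in\rr^{r+1}$, define, for $i=r,r-1,\dots,0$,
\begin{equation}\label{eq:action}
D_i=\theta_i+2\sum_{j>i}(\alpha_j-\alpha_i)N_j,\qquad N_i=\sum_{b\in B_i}\left\lfloor\frac{b+D_i}{L_i}\right\rfloor.
\end{equation}
Let $\theta\cdot p$ be the state obtained by rotating each $B_i$ by $D_i$. The number $N_i$ counts the laps completed by the marks on circle $i$. Laps add when we perform two rotations in succession. By downward induction on $i$, applying $\theta$ and then $\theta'$ therefore gives the same total $D_i$ and $N_i$ as applying $\theta+\theta'$. We thus have an action of $\rr^{r+1}$ on the states with the given spectrum.

\begin{theorem}\label{thm:linear}
Let $Y(p)\leq c<E$. Then $\Phi_c(p)$ has the same spectrum as $p$, and $\Phi_c(p)=\theta\cdot p$ for $\theta_i=c-\alpha_i$. For this $\theta$, we have $\nu_c(p)=N_0+2\sum_{j\geq1}N_j$.
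\end{theorem}

\begin{proof}
Put $c_i=c-\alpha_i$, $\delta_i=\delta_{c_i}(\sigma_i)$, and $\sigma_i'=\Phi_{c_i}(\sigma_i)$. By the rotation lemma, $\Phi_c(p)$ has skeleton $\sigma_0'$ and marks $B_0+\delta_0$. By Lemma~\ref{lem:alternating} and the rotation lemma, lowering $\sigma_i'$ by $\Delta_i$ gives the state with skeleton $\sigma_{i+1}'$ and two copies of the marks $B_{i+1}+\delta_{i+1}$. That state is weakly alternating but not alternating, so this lowering is the trimming of $\sigma_i'$. Hence the spectrum is unchanged, and each $B_i$ is rotated by $\delta_i$.

Let $n_i=\sum_{b\in B_i}\lfloor(b+\delta_i)/L_i\rfloor$. The same two lemmas give $\nu_{c_i}(\sigma_i)=\nu_{c_{i+1}}(\sigma_{i+1})+2n_{i+1}$. Therefore $\nu_{c_i}(\sigma_i)=2\sum_{j>i}n_j$ and $\nu_c(p)=n_0+2\sum_{j\geq1}n_j$. Comparing Eq.~\eqref{eq:shift} before and after trimming, we find
\[
\delta_r=c-\alpha_r,\qquad\delta_i=\delta_{i+1}+\Big(1+2\sum_{j>i}n_j\Big)\Delta_i.
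\]
So $\delta_i=c-\alpha_i+2\sum_{j>i}(\alpha_j-\alpha_i)n_j$. This is Eq.~\eqref{eq:action} with $D_i=\delta_i$ and $N_i=n_i$.
\end{proof}

If $m_i>0$, let $\gamma_i$ be the number of rotations of circle $i$ that preserve $B_i$. It divides $m_i$. If $m_0=0$, put $\gamma_0=0$. Let $\Omega$ be the invertible triangular matrix given by
\[
(\Omega\xi)_i=L_i\xi_i-2\sum_{j>i}m_j(\alpha_j-\alpha_i)\xi_j.
\]

\begin{proposition}\label{prop:torsor}
The vector $\Omega\xi$ fixes $p$ if and only if $\gamma_i\xi_i\in\zz$ for all $i$. In particular, the orbit of $p$ under $\rr^{r+1}$ is a torsor for a torus, that is, the torus acts on it simply transitively.
\end{proposition}

\begin{proof}
Use downward induction on $i$. Suppose that for each $j>i$, we have $D_j=L_j\xi_j$ and this rotation preserves $B_j$. Comparing the sums of the positions in $B_j$ before and after the rotation gives $N_j=m_jD_j/L_j=m_j\xi_j$. Eq.~\eqref{eq:action} then gives $D_i=L_i\xi_i$, and this rotation preserves $B_i$ exactly when $\gamma_i\xi_i\in\zz$.
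\end{proof}

Define the \dfn{frequencies} $w_0,\dots,w_r$ by $(\Omega w)_i=c-\alpha_i$, or equivalently,
\begin{equation}\label{eq:frequencies}
L_iw_i=c-\alpha_i+2\sum_{j>i}m_j(\alpha_j-\alpha_i)w_j.
\end{equation}

\begin{corollary}\label{cor:period}
Let $p$ be a state of order $k$ and height $E>\max\{a,0\}$ that is not steep, and let $c=\max\{a,\alpha_r\}$. The solution generated by $p$ is periodic if and only if every $\gamma_iw_i$ is rational. If $T$ is the least common denominator of these numbers, then the period is
\[
(3k-1)T-W,\qquad\text{where}\quad W=T\Big(m_0w_0+2\sum_{j\geq1}m_jw_j\Big).
\]
\end{corollary}

\begin{proof}
The map $\Phi_c$ preserves the spectrum, and hence $c$. A state is steep precisely when $a<0$, $r=0$, and the marks are distinct, so no iterate of $p$ is steep. Proposition~\ref{prop:return} therefore applies at every subsequent anchor. By Theorem~\ref{thm:linear}, we have $\Phi_c^T(p)=\Omega(Tw)\cdot p$ for all $T\geq1$, and Proposition~\ref{prop:torsor} tells us when this equals $p$. When it does, the marks on circle $i$ have completed $Tm_iw_i$ laps in total. Summing the return times $3k-1-\nu_c$ gives the formula.
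\end{proof}

In our running example, $c=3$ and $(w_0,w_1,w_2)=(17/75,\,1/5,\,0)$. Thus $T=75$ and $W=47$, and the period is $1228$.

\section{Arithmetic characterization of the periods}\label{sec:periods}
\subsection{The possible frequencies}

To list the periods, we need to know which frequency vectors occur. Although Eq.~\eqref{eq:frequencies} makes the frequencies complicated functions of the spectrum, they fill out a simplex.

\begin{lemma}\label{lem:simplex}
Fix $m_0,\dots,m_r$. As $E$, $c$, and the $\alpha_i$ vary subject to Eq.~\eqref{eq:spectrum} and $\alpha_r\leq c<E$, the frequencies range over exactly the solutions of
\begin{equation}\label{eq:simplex}
w_0>w_1>\dots>w_r\geq0,\qquad kw_0<1+m_0w_0+2\sum_{j\geq1}m_jw_j.
\end{equation}
Moreover, $w_r=0$ if and only if $c=\alpha_r$.
\end{lemma}

\begin{proof}
Put $F_i=1+2\sum_{j>i}m_jw_j$. The last inequality in~\eqref{eq:simplex} says that $K_0w_0<F_0$. From Eqs.~\eqref{eq:lengths} and~\eqref{eq:frequencies},
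\begin{equation}\label{eq:mediant}
w_r=\frac{c-\alpha_r}{E-\alpha_r},\qquad w_i=\frac{L_{i+1}w_{i+1}+F_i\Delta_i}{L_{i+1}+K_i\Delta_i}.
\end{equation}
So $0\leq w_r<1=F_r/K_r$, and $w_i$ is an average of $w_{i+1}$ and $F_i/K_i$ with positive weights. Now observe that
\[
F_i-K_iw_{i+1}=F_{i+1}-K_{i+1}w_{i+1}.
\]
By downward induction, $w_{i+1}<w_i<F_i/K_i$ for all $i<r$, and~\eqref{eq:simplex} follows.

Conversely, assume~\eqref{eq:simplex}. By the same identity, $F_i-K_iw_i$ increases with $i$, so it is always positive. Hence $w_r<1$ and $w_{i+1}<w_i<F_i/K_i$. Starting from $L_r=1$, we can solve Eq.~\eqref{eq:mediant} successively for $\Delta_{r-1},\dots,\Delta_0>0$. These determine the $\alpha_i$, and we take $E=\alpha_r+1$ and $c=\alpha_r+w_r$.
\end{proof}

\subsection{Feasible pairs}

\begin{definition}\label{def:feasible}
A pair $(T,W)$ of positive integers is \dfn{feasible} if we can write
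\[
(k-1,W)=(\mu_0,W_0)+\dots+(\mu_r,W_r)
\]
for some $r\geq0$, with integers $\mu_i\geq1$ and $W_i\geq0$, in such a way that
\begin{enumerate}
\item $\mu_i$ and $W_i$ are even for $i\geq1$;
\item $\dfrac{T+W}{k}>\dfrac{W_0}{\mu_0}>\dots>\dfrac{W_r}{\mu_r}$;
\item $\gcd(T,e_0,\dots,e_r)=1$, where $e_i=W_i/\gcd(W_i,\mu_i)$.
\end{enumerate}
The pair is \dfn{grounded} if this can be done with $W_r=0$.
\end{definition}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $k\geq4$ and $a\in\rr$. The periods of the periodic real solutions of Eq.~\eqref{eq:main} are exactly the following numbers:
\begin{enumerate}
\item $1$, and $2d$ for each divisor $d$ of $k$ with $k/d$ odd;
\item $3k-1$, if $a\leq0$ or $k$ is odd;
\item $(3k-1)T-W$, where $(T,W)$ ranges over the feasible pairs if $a>0$ and over the grounded pairs if $a\leq0$;
\item if $a<0$, the number $3k$ and the numbers $(3k-1)T+V$ such that $1\leq V<T$ and $V/\gcd(V,k-1)$ is relatively prime to $T$.
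\end{enumerate}
\end{theorem}

\begin{proof}
Solutions with no negative term contribute (1), by Lemma~\ref{lem:flat}. By Lemma~\ref{lem:anchor}, every other solution is a shift of one generated by a state of height $E>\max\{a,0\}$.

Consider first a periodic solution whose state is not steep, with $T$ and $W$ as in Corollary~\ref{cor:period}. If $W=0$, then $T=1$ and the period is $3k-1$. By Lemma~\ref{lem:simplex}, this happens in two ways. One is $r=c=0$, which requires $a\leq0$ and is then realized by $(E,\dots,E,0)$. The other is $r=1$, $m_0=0$, and $c=\alpha_1$, which requires $k$ to be odd and is then realized by taking $\alpha_1\geq a$. This accounts for (2).

Suppose that $W>0$. Let $\mu_0=m_0$, let $\mu_i=2m_i$ for $i\geq1$, and let $W_i=T\mu_iw_i$. Since $T\gamma_iw_i\in\zz$ and $\gamma_i\mid m_i$, the $W_i$ are integers, and they are even for $i\geq1$. If $m_0=0$, discard the term $(0,0)$ and reindex. Condition (2) of Definition~\ref{def:feasible} follows from~\eqref{eq:simplex}. The number $e_i$ is the numerator of $Tw_i$, so it divides $T\gamma_iw_i$, and the minimality of $T$ gives condition (3). Thus $(T,W)$ is feasible. If $a\leq0$, then $c=\alpha_r$ and $w_r=0$, so the pair is grounded.

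Conversely, take a decomposition as in Definition~\ref{def:feasible}, with $W_r=0$ if $a\leq0$. Let $m_0=\mu_0$, let $m_i=\mu_i/2$ for $i\geq1$, and let $w_i=W_i/(T\mu_i)$. By Lemma~\ref{lem:simplex}, some spectrum and some $c$ have these frequencies, and $c>0$ because $w_0>0$. If $a\leq0$, then $r\geq1$ and $c=\alpha_r=\max\{a,\alpha_r\}$. If $a>0$, rescale $E$, $c$, and the $\alpha_i$ so that $c=a$, which leaves the frequencies unchanged. In either case, no state with this spectrum is steep. Let $\gamma_i$ be the denominator of $W_i/\mu_i$ in lowest terms; it divides $m_i$ by condition (1). Let $B_i$ consist of $\gamma_i$ equally spaced points, each of multiplicity $m_i/\gamma_i$, and take the state given by Lemma~\ref{lem:coordinates}. Then $\gamma_iw_i=e_i/T$, and the least common denominator of these numbers is $T$ by condition (3). Corollary~\ref{cor:period} gives the period $(3k-1)T-W$. This accounts for (3).

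It remains to consider steep states, so let $a<0$. By Proposition~\ref{prop:steep}, the return map rotates $k-1$ distinct marks by $-\beta$, where $0<\beta\leq E/(k-1)$ is constant along the orbit. Each return takes $3k-1$ steps, plus one if a mark passes the origin. Suppose that the marks are preserved by exactly $\gamma$ rotations. The solution is periodic when $\gamma\beta/E$ is rational, say with denominator $T$, and its period is then
\[
(3k-1)T+V,\qquad V=(k-1)T\beta/E\leq T.
\]
The numerator of $V/(k-1)$ divides $T\gamma\beta/E$, so it is relatively prime to $T$. If $V=T$, then the marks are equally spaced, so $T=1$ and the period is $3k$.

Conversely, equally spaced marks with $E=-(k-1)a$ give the period $3k$. Given $T$ and $V$ as in (4), put $\beta=-a$ and $E=(k-1)T\beta/V$, and let $\gamma$ be the denominator of $V/(k-1)$. Since $E>(k-1)\beta$, we can divide the circle into $\gamma$ identical blocks of $(k-1)/\gamma$ arcs, where one arc in each block is longer than $\beta$ and the others have length $\beta$. The endpoints of these arcs are preserved by exactly $\gamma$ rotations, and the resulting solution has period $(3k-1)T+V$.
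\end{proof}

\begin{example}\label{ex:small}
Let $a=0$. For $k=4$, a grounded decomposition must be $(1,W)+(2,0)$, and the conditions become $3W<T$ and $\gcd(T,W)=1$. Setting $u=W$ and $v=T-W$ recovers Eq.~\eqref{eq:four}. For $k=5$, the decomposition must be $(2,W)+(2,0)$, so the set of periods is
\[
\{1,2,10,14\}\cup\big\{14T-W\ \big|\ 0<3W<2T,\ \gcd\big(T,W/\gcd(W,2)\big)=1\big\}.
\]
The solution beginning $2,1,1,2,1$ has period $27$, the first value in the infinite family. Our running example, with $k=6$, corresponds to $(5,47)=(1,17)+(2,30)+(2,0)$.
\end{example}

\section{Counting the missing periods}\label{sec:count}

We now ask how restrictive Definition~\ref{def:feasible} really is. Let $\kappa=3$ if $a\leq0$ and $\kappa=1$ if $a>0$, and call a pair \dfn{good} if it appears in Theorem~\ref{thm:main}(3). Write
\[
\ell=k-\kappa,\qquad U=T+W,\qquad G=\ell T-\kappa W=\ell U-kW.
\]
The next lemma gives a necessary condition and a sufficient condition for a pair to be good.

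\begin{lemma}\label{lem:triangle}
Every good pair has $G>0$. Conversely, if $G>0$ and there are positive integers $m$ and $N$ with
\[
\gcd(N,T)=1,\qquad\ell N<Wm,\qquad2Um-2kN<G,
\]
then $(T,W)$ is good.
\end{lemma}

\begin{proof}
For a good pair, the $\mu_i$ with $W_i>0$ sum to at most $\ell$. Hence $W\leq\ell W_0/\mu_0<\ell U/k$.

For the converse, take $(\mu_0,W_0)=(\ell-2m,W-2N)$ and $(\mu_1,W_1)=(2m,2N)$, followed by $(2,0)$ if $\kappa=3$. The two inequalities say that $\mu_0W/\ell<W_0<\mu_0U/k$. Since $W/\ell<U/k$, this forces $\mu_0>0$, and then
\[
\frac Uk>\frac{W_0}{\mu_0}>\frac W\ell>\frac Nm>0.
\]
Condition (3) of Definition~\ref{def:feasible} holds because $e_1\mid N$.
\end{proof}

Thus, the period coming from a good pair lies in the open interval
\[
I_T=\begin{cases}\big(8kT/3,\ (3k-1)T\big)&\text{if }a\leq0,\\ \big(2kT,\ (3k-1)T\big)&\text{if }a>0.\end{cases}
\]
In particular, Theorem~\ref{thm:main} gives a finite test for each integer.

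\begin{example}
Let $a=0$ and $k\geq7$. The number $6k-4$ can only come from $(T,W)=(2,2)$, and a decomposition of this pair must have $W_0=2$ and $W_i=0$ for $i\geq1$. If $k$ is odd, then $(k-3,2)+(2,0)$ works. If $k$ is even, then $\mu_0$ is odd, so $e_0=2$ and condition (3) fails.
\end{example}

\begin{corollary}\label{cor:large}
For all $k\geq4$ and $a\in\rr$, every sufficiently large integer is a period. If $k\geq6$, then every integer $P\geq264k$ is a period.
\end{corollary}

\begin{proof}
Grounded pairs are feasible, so we may take $\kappa=3$. Let $k\geq6$, and choose $T$ so that $W=(3k-1)T-P$ lies in $[k-2,4k-4]$. Then $T>88$, so
\[
(k-5)T>18k-20\geq5W-2k.
\]
This rearranges to $G>2U-2k$, and $2U-2k>0$. Since also $\ell<W$, Lemma~\ref{lem:triangle} applies with $m=N=1$.

If $k\in\{4,5\}$ and $P$ is large, the prime number theorem gives a prime $T$ with $8k/3<P/T<3k-1$. Then $W=(3k-1)T-P$ satisfies $0<3W<(k-3)T$, so $0<W<T$. The pair is grounded by Example~\ref{ex:small}.
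\end{proof}

For small $T$, we use the planar flatness theorem of Hurkens \cite{Hurkens}: if a convex body in $\rr^2$ has no point of $\zz^2$ in its interior, then some nonzero linear form with integer coefficients varies by at most $1+2/\sqrt3<3$ over the body. We also use the standard fact that a nonzero integer $n$ has $O_\eps(|n|^\eps)$ divisors.

\begin{theorem}\label{thm:count}
Fix $\eps>0$. As $k\to\infty$, the set of periods differs from $\zz\cap\bigcup_{T\geq1}I_T$ in only $O(k^\eps)$ elements. The number of positive integers that are not periods is
\[
12k+O(k^\eps)\quad\text{if }a\leq0,\qquad\text{and}\qquad3k+O(k^\eps)\quad\text{if }a>0.
\]
The implied constants depend only on $\eps$.
\end{theorem}

\begin{proof}
Assume that $k>27$. If $a\leq0$, the positive integers outside $\bigcup I_T$ are those in the intervals $[(3k-1)T,\,8k(T+1)/3]$ with $0\leq T\leq8$. There are
\[
\sum_{T=0}^8\frac{(8-T)k}{3}+O(1)=12k+O(1)
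\]
of them. If $a>0$, the corresponding intervals are $[(3k-1)T,\,2k(T+1)]$ with $0\leq T\leq2$, and they contain $3k+O(1)$ integers. Only $O(k^\eps)$ of these integers appear in parts (1), (2), and (4) of Theorem~\ref{thm:main}, and none appears in part (3).

By Corollary~\ref{cor:large}, it now suffices to fix $T\leq132$ and to show that only $O(k^\eps)$ values of $W\geq1$ with $G>0$ fail to give a good pair. Take such a $W$, and note that $U$, $W$, and $G$ are all $O(k)$. The inequalities $N>0$, $\ell N<Wm$, and $2Um-2kN<G$ describe the interior of the triangle in the $(m,N)$-plane with vertices
\[
(0,0),\qquad(\ell/2,\,W/2),\qquad(G/(2U),\,0).
\]
By Lemma~\ref{lem:triangle}, this interior misses $\zz\times(1+T\zz)$. The flatness theorem provides integers $(A,C)\neq(0,0)$ such that $Am+CN/T$ varies by at most $3$ over the triangle. Evaluating at the vertices gives
\begin{equation}\label{eq:flat}
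|AT\ell+CW|\leq6T,\qquad|A|\,G\leq6U.
\end{equation}
Since $\ell>6$, we have $C\neq0$.

First suppose that $\kappa W\leq\ell T/2$. Then $G\geq\ell T/2$ and $U\leq\ell T$, so $|A|\leq12$. By~\eqref{eq:flat}, the nonzero integer $CW$ belongs to a list of $O(1)$ integers of size $O(k)$ that does not depend on $W$. As $W$ divides one of them, there are $O(k^\eps)$ possibilities for $W$.

Now suppose that $\kappa W>\ell T/2$. Then~\eqref{eq:flat} gives $|C|\leq6|A|+36/\ell$, and hence $|C|\,G\leq36U+36T=O(k)$. Multiplying the first inequality in~\eqref{eq:flat} by $\kappa$ gives
\[
|T\ell(\kappa A+C)-CG|\leq18T.
\]
It follows that $\kappa A+C=O(1)$, so the nonzero integer $CG$ also belongs to a fixed list of $O(1)$ integers of size $O(k)$. There are $O(k^\eps)$ possibilities for $G$, and $G$ determines $W$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusions}

The circles explain why the behavior of Golomb's recurrence changes at $k=4$. When $a=0$, the marks on the last circle stand still. If $r\geq1$, they use up at least two of the $k-1$ free entries of a state, so for $k\leq3$ there is nothing left to move. For $k=4$, there is room for exactly one moving mark, and its rotation number is $W/T$.

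Theorem~\ref{thm:linear} applies equally to nonperiodic solutions. For $k=4$ and $a=0$, the accumulation points of such a solution form an interval \cite{LMN}. This already fails for $k=5$. Take $a=0$, $(m_0,m_1,m_2)=(0,1,1)$, and $(\alpha_1,\alpha_2,E)=(3,\pi,5)$. The frequency $w_1=(\pi-3)/(2\pi-4)$ is irrational, so the solution is not periodic. At every anchor, the state is alternating and its consecutive entries differ by at least $3$. It then follows from Eq.~\eqref{eq:rows} that no term lies in $(2,3)$, although infinitely many lie on each side. It would be interesting to read off the set of accumulation points from the spectrum and the marks in general.

We do not know whether the error terms in Theorem~\ref{thm:count} reflect an unbounded number of exceptions inside the intervals $I_T$. The proof confines these exceptions to divisors of boundedly many integers, but it does not say which divisors really are exceptional. Another natural question is whether a similar description survives when the constant $a$ is replaced by a periodic sequence.

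\end{document}
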